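\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\bD}{\mathbf D}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}
\title{The Optimal Stability Exponent for an Inverse Stochastic Parabolic Problem with Unknown Time-varying Boundary}
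\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a moving Dirichlet boundary from one interior observation of a stochastic parabolic equation. The known stability estimate is logarithmic, with a small exponent that depends on the solution and on the time. We find the best exponent. If the boundary has parabolic smoothness $m\ge2$ and the observation error is $\e$, then the error in the boundary is $O(|\ln\e|^{-m})$ at every positive time before the observation ends, and $O(|\ln\e|^{-m/2})$ at the final time. Examples show that both rates are attained. No convexity is assumed, and the exponents appear to be new even for the deterministic heat equation. The proof combines a Carleman estimate, a doubling inequality at the moving boundary and a blow-up argument.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} 35R30, 60H15, 35B60.

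\medskip
\noindent{\bf Key Words.} stochastic parabolic equation, unknown boundary, optimal stability, Carleman estimate, doubling inequality.

\section{Introduction}

We first fix the notation. Let $T>0$, and let $W$ be a real standard Brownian motion on a complete filtered probability space $(\Omega,\mathcal F,\F,\mathbb P)$. A subscript $\F$ on a function space means that its elements are adapted.

$\bullet$ For a random field $u$ and a space-time set $A$, we write $[u](t,x)=(\E\, u(t,x)^2)^{1/2}$ and $\|u\|_A^2=\E\iint_Au^2\,dx\,dt$. Suprema are essential suprema.

$\bullet$ $B_r(x_0)$ is the open ball and $Q_r(t_0,x_0)=(t_0-r^2,t_0+r^2)\times B_r(x_0)$. The center is omitted when it is the origin. Cylinders are cut off at the time $T$.

$\bullet$ $C^{m/2,m}$ is the parabolic H\"older space of order $m/2$ in $t$ and $m$ in $x$. Here and in $C^m$, an integer order means that the highest derivatives lie in $L^\infty$.

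Let $O\subset\R^n$ ($n\ge1$) be a bounded domain, and let $m\ge2$ and $E\ge1$ be real numbers. We consider families $\{G(t)\}_{t\in[0,T]}$ of the following kind.

\begin{condition}\label{con1}
Each $G(t)$ is a connected subset of $O$, and $G(t)=\{x:\psi(t,x)>0\}$, where
$$\|\psi\|_{C^{m/2,m}([0,T]\times\R^n)}\le E,\qquad |\psi|+|\n\psi|\ge 1/E.$$
\end{condition}

For $m=2$ this amounts to bounded curvature and bounded normal velocity. Put $G((0,T))=\bigcup_{0<t<T}\{t\}\times G(t)$. The boundary $\pa G(t)$ consists of a known fixed part $\Gamma$ and an unknown part $I(t)$. The state equation is
\begin{equation}\label{eq}
\begin{cases}
du-\Delta u\,dt=(a_1\cdot\n u+b_1u)\,dt+c_1u\,dW(t)&\text{in }G((0,T)),\\
u=f\ \text{ on }\Gamma,\qquad u=0\ \text{ on }I(t),&0<t<T,\\
u(0)=u_0&\text{in }G(0).
\end{cases}
\end{equation}
The coefficients are adapted and satisfy $|a_1|+|c_1|\le\varkappa$ and $|b_1|+|\n c_1|\le\varkappa^2$. Solutions are weak solutions in $L^2_\F(0,T;H^1(G(t)))\cap C_\F([0,T];L^2(\Omega;L^2(G(t))))$, and they are extended by zero outside $G(t)$. For the direct problem on moving domains, see \cite{LL,RZ}.

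The solution is observed on $(0,T)\times O_0$, where $O_0$ is a fixed interior set. It is known that $I(t)$ depends logarithmically on this observation. We answer two further questions.
\begin{itemize}
\item {\bf Problem 1: Rate.} Which power of the logarithm is the right one?
\item {\bf Problem 2: Dependence.} Does this power depend on the solution, or on the time at which the boundary is sought?
\end{itemize}

For deterministic equations, logarithmic stability was proved in \cite{ABRV} in the elliptic case, in \cite{CRV,DRV} for parabolic equations with a fixed boundary, and by Vessella \cite{V} for a moving boundary. The instability results of \cite{DRV,V} show that the logarithmic type cannot be improved, but they do not identify the exponent. Liao and L\"u \cite{LL} treated the stochastic equation \eqref{eq}, for smooth, locally convex domains that move in a $C^1$ way. Let $\mathbf d$ be the Hausdorff distance and $\kappa_0$ a $W^{1,\infty}$ bound for the solutions. They showed that $\sup_t\E\int_{O_0}|u_1-u_2|^2dx\le\e$ implies
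\begin{equation}\label{old}
\mathbf d(G_1(t_0),G_2(t_0))\le\exp\big(e^{\gamma(t_0)^C}\big)\,|\ln\e|^{-\gamma(t_0)^{-C}},\qquad \gamma(t)=(\ln\kappa_0)^2+e^{t^{-n/2}}.
\end{equation}
In \cite{ABRV,V,LL} the exponent is obtained by dividing by a bound for the vanishing order of the solution, and this is why it is small. Later work includes unique continuation estimates in the whole space \cite{LYZZ} and a geometric inverse source problem \cite{LLQW}; see also the survey \cite{LW}. We know of no improvement of \eqref{old}.

We now state the results. Let $G_1,G_2$ satisfy Condition \ref{con1}, with the same $\Gamma$, with unknown parts $I_1,I_2$, and with $G_1(0)=G_2(0)$. Let $O_0\subset G_1(t)\cap G_2(t)$ for all $t$, and let $O_0$ contain a ball of radius $R_0$. Let $u_i$ solve \eqref{eq} in $G_i$. The coefficients are the same for $i=1,2$, but the data $f$ and $u_0$ may differ.

\begin{condition}\label{con2}
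The boundary inputs vanish outside a set $\Gamma_0\subset\Gamma$ such that $\dist(\Gamma_0,I_i(t))\ge R_0$ for all $t$ and $i=1,2$.
\end{condition}

\begin{assumption}\label{ass}
There are $\kappa_0\ge1$ and a positive nondecreasing function $F$ on $(0,T]$ such that $[u_i]\le\kappa_0$ and $\E\int_{G_i(t)}u_i(t,x)^2dx\ge F(t)$ for $0<t\le T$ and $i=1,2$.
\end{assumption}

\begin{remark}
Assumption \ref{ass} follows from the hypotheses of \cite{LL}, which are a mean-square $W^{1,\infty}$ bound on $u_i$ and a lower bound on $\|f(t)\|_{L^\infty}$. Condition \ref{con2} is a choice of the input. It is not listed in \cite{LL}, although the boundary inequality behind \eqref{old}, \cite[Theorem 3.1]{LL}, is stated only for balls that avoid $\Gamma$.
\end{remark}

We call $n,m,T,O,E,R_0,\varkappa,\kappa_0,F$ the a priori data. The letters $C$ and $c$ stand for large and small positive constants that depend on these data, and on other parameters where we say so.

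\begin{theorem}\label{main}
Suppose that Conditions \ref{con1}, \ref{con2} and Assumption \ref{ass} hold, and let $t_*\in(0,T)$. There is a constant $C$, depending only on $t_*$ and the a priori data, such that if $0<\e<1$ and
\begin{equation}\label{obs}
\E\int_0^T\!\!\int_{O_0}|u_1-u_2|^2\,dx\,dt\le\e,
\end{equation}
then
\begin{align}
\mathbf d(G_1(t),G_2(t))&\le C|\ln\e|^{-m}&&\text{for }t_*\le t\le T-C|\ln\e|^{-1},\label{s1}\\
\mathbf d(G_1(t),G_2(t))&\le C|\ln\e|^{-m/2}&&\text{for }t_*\le t\le T.\label{s2}
\end{align}
The same bounds hold for $\mathbf d(\pa G_1(t),\pa G_2(t))$.
\end{theorem}

The setting of \cite{LL} corresponds to $m=2$. There the exponent $\gamma(t_0)^{-C}$ is replaced by $2$ for every $t_0\in(0,T)$, and by $1$ for $t_0=T$. The next theorem shows that the exponents and both restrictions on $t$ are the right ones.

\begin{theorem}\label{sharp}
Let $n\ge1$ and $m\ge2$. Let $a_1=0$, $b_1=0$, and let $c_1$ be any constant. Fix $t_0\in(0,T)$. There are a priori data and $c>0$ with the following property. For all small $\e$ and each of (i)--(iii) below, there is a pair satisfying the hypotheses of Theorem \ref{main}, with smooth convex domains, with the same $f$ and $u_0$, and with $\sup_t\E\int_{O_0}|u_1-u_2|^2dx\le\e$, such that:

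(i) $\mathbf d(G_1(t_0),G_2(t_0))\ge c|\ln\e|^{-m}$;

(ii) $\mathbf d(G_1(t),G_2(t))\ge c|\ln\e|^{-m/2}$ for all $t\in[T-c|\ln\e|^{-1},T]$;

(iii) $\mathbf d(G_1(t),G_2(t))\ge c|\ln\e|^{-m/2}$ for some $t\le|\ln\e|^{-1}$.
\end{theorem}

\begin{remark}
By (iii), the constant in \eqref{s1} must blow up as $t_*\to0$. Our proof uses compactness and gives no explicit bound for this constant, whereas \eqref{old} is explicit in $t_0$. Our constant also depends on the two-sided bound $E$, while the constants of \cite{LL} are stated in terms of an interior ball radius and a one-sided bound on the motion.
\end{remark}

The idea of the proof is as follows. If the two boundaries are $\rho^m$ apart, they stay about that far apart in a cylinder of radius comparable to $\rho$. We rescale to this cylinder and divide by the local size of the solutions, which cancels the vanishing order. If $\rho\gg|\ln\e|^{-1}$, a Carleman estimate shows that $u_1-u_2$ is small compared with the displacement of the boundary. Green's formula then forces the limit of the rescaled solutions to be caloric across the boundary. Since the limit vanishes on one side, it is zero, and this contradicts the normalization.

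Several tools come from earlier work. The weighted identity is of the type used in \cite{TZ,LL}. The frequency function is due to Poon \cite{P}; see \cite{EFV} for parabolic doubling inequalities and \cite{LY,LYZZ} for the stochastic frequency. Our correction of the Gaussian weight is in the spirit of the shifted centers of \cite{KN}. Carleman weights that grow linearly with the distance to the boundary were used for elliptic Cauchy problems in \cite{Ph,B}. Proposition \ref{rough} adapts the argument of \cite{ABRV,V}.

Section \ref{sec2} contains the Carleman estimate, and Section \ref{sec3} the unique continuation estimates. Theorems \ref{main} and \ref{sharp} are proved in Section \ref{sec4}. Three auxiliary propositions are proved in the Appendix.

\section{A Carleman estimate for stochastic parabolic equations}\label{sec2}

By Condition \ref{con1} and the implicit function theorem, there is $r_0\in(0,\min\{1,R_0/4\})$ with the following properties.
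\begin{itemize}
\item If $x_0\in\pa G(t_0)$ and $e_n$ makes an angle of at most $\pi/6$ with the inner normal at $x_0$, then in $Q_{r_0}(t_0,x_0)$ the domain is $\{x_n>\varphi(t,x')\}$. The functions $\varphi(t,\cdot)$ and $\varphi(\cdot,x')$ are uniformly bounded in $C^m$ and $C^{m/2}$. We call this a chart.
\item The signed distance $\delta(t,x)$ to $\pa G(t)$, positive inside, is uniformly Lipschitz in $t$, and $|\n^2\delta|\le C$ where $|\delta|<r_0$. The set $\{\delta(t,\cdot)\ge\sigma\}$ is connected for $0<\sigma<r_0$.
\end{itemize}
We say that $u$ is a \emph{solution in} an open set $\cU$ if it satisfies the differential equation in $\cU\cap G((0,T))$ and vanishes on the part of the lateral boundary lying in $\cU$. We call $\cU$ \emph{interior} if $\cU\subset G((0,T))$. For a smooth cutoff $\chi$, put
$$g_\chi=(\chi_t-\Delta\chi-a_1\cdot\n\chi)u-2\n\chi\cdot\n u.$$

\begin{theorem}\label{carl}
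There are absolute constants $C_0,C$ with the following property. Let $u$ be a solution in an interior set $\cU$. Let $\Phi,\gamma$ be smooth functions on $\cU$ with $\gamma\ge C_0\varkappa^2$ and
\begin{gather}
\n^2\Phi\ge-\gamma I,\qquad \n^2\Phi\n\Phi\cdot\n\Phi\ge2\gamma|\n\Phi|^2,\label{c1}\\
4|\n\Phi||\n\Phi_t|+|\Phi_{tt}|+|\Delta^2\Phi|+7\gamma^2+5\gamma|\Phi_t|+3|\Delta\gamma|\le2\gamma|\n\Phi|^2.\label{c2}
\end{gather}
Then for every $\chi\in C_c^\infty(\cU)$,
$$\E\iint\gamma|\n\Phi|^2e^{2\Phi}\chi^2u^2\le C\,\E\iint e^{2\Phi}g_\chi^2.$$
\end{theorem}

The proof rests on an identity that we shall also use at the boundary. Let $(\cdot,\cdot)$ be the inner product of $L^2(\Omega\times G(t))$. Let $\nu$ be the outer normal and $\mu$ the outward normal velocity of $\pa G(t)$.

\begin{lemma}\label{ident}
Let $u$ be a solution in a set that is interior or lies in a chart. Let $\Phi,\chi$ be smooth, with $\chi(t,\cdot)$ compactly supported in the sections of this set, locally uniformly in $t$. Put $v=e^\Phi\chi u$ and
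\begin{gather*}
\cV=|\n\Phi|^2+\Phi_t,\qquad \cS=\Delta+\cV,\qquad \mathcal B=\cV_t+2\n\Phi\cdot\n\cV-\Delta^2\Phi,\\
g=a_1\cdot(\n v-v\n\Phi)+(b_1+\tfrac12c_1^2)v+e^\Phi g_\chi,\qquad H=(v,v),\qquad J=\E\int(|\n v|^2-\cV v^2)\,dx.
\end{gather*}
Then $H$ and $J=-(\cS v,v)$ are locally absolutely continuous, $H'=2(\cS v+g,v)$, and
\begin{equation}\label{id}
\begin{split}
J'={}&-2(\cS v,\cS v+g)-\E\int\big(4\n^2\Phi\n v\cdot\n v+\mathcal Bv^2-|\n c_1|^2v^2\big)dx\\
&+\E\int_{\pa G(t)}(2\pa_\nu\Phi-\mu)|\pa_\nu v|^2.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
With $\mathcal A=-2\n\Phi\cdot\n-\Delta\Phi$, we have $dv=\mathcal D\,dt+c_1v\,dW$, where $\mathcal D=\cS v+\mathcal Av+g-\frac12c_1^2v$. Since $(\mathcal Av,v)=0$, It\^o's formula gives the expression for $H'$. We claim that
\begin{equation}\label{ito}
\frac d{dt}\E\int|\n v|^2=-2(\Delta v,\mathcal D)+\E\int|\n(c_1v)|^2-\E\int_{\pa G(t)}\mu|\pa_\nu v|^2.
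\end{equation}
In the variables $y=(x',x_n-\varphi)$, the function $v$ solves a Dirichlet problem in a half-space. Its leading coefficients are Lipschitz in $y$, its free term is in $L^2$, and its noise term is in $L^2_\F(H^1_0)$. The variational theory \cite{KR}, in the triple $H^2\cap H^1_0\subset H^1_0\subset L^2$, shows that locally in time $v\in L^2_\F(H^2)$, with continuous paths in $H^1_0$.

In these variables the drift is $\mathcal D+\varphi_t\pa_nv$, and $|\n_xv|^2=|X|^2+|\pa_nv|^2$ with $X=\n_{y'}v-\pa_nv\,\n\varphi$. Apply It\^o's formula with $\varphi$ mollified in $t$ inside $X$. Integrate by parts in $y'$ in the term containing $\n\varphi_t$, and then remove the mollification. The terms containing $\varphi_t$ add up to
$$2\int\varphi_t\big(\operatorname{div}_{y'}(X\pa_nv)-\pa_nv\,\Delta_xv\big)dy=\int\varphi_t\,\pa_n\big(|X|^2-|\pa_nv|^2+2\pa_nv\,X\cdot\n\varphi\big)dy.$$
This equals $\int_{y_n=0}\varphi_t|\n_xv|^2dy'=-\int_{\pa G(t)}\mu|\pa_\nu v|^2$, which proves \eqref{ito}.

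Next, integration by parts gives
\begin{align*}
\E\int\big(|\n(c_1v)|^2-\cV c_1^2v^2\big)&=-(\cS v,c_1^2v)+\E\int|\n c_1|^2v^2,\\
2(\Delta v,\mathcal Av)&=\E\int\big(4\n^2\Phi\n v\cdot\n v-\Delta^2\Phi\,v^2\big)-2\E\int_{\pa G(t)}\pa_\nu\Phi|\pa_\nu v|^2,\\
2(\cV v,\mathcal Av)&=2\E\int(\n\Phi\cdot\n\cV)\,v^2.
\end{align*}
Combining these with \eqref{ito} and It\^o's formula for $\E\int\cV v^2$, we obtain \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carl}]
Integrating \eqref{id} in time and using $2|g\,\cS v|\le g^2+|\cS v|^2$, we get
$$\E\iint\big(|\cS v|^2+4\n^2\Phi\n v\cdot\n v+\mathcal Bv^2\big)\le\E\iint(g^2+|\n c_1|^2v^2).$$
Here $\mathcal B=4\n^2\Phi\n\Phi\cdot\n\Phi+4\n\Phi\cdot\n\Phi_t+\Phi_{tt}-\Delta^2\Phi$. Moreover,
$$5\int\gamma|\n v|^2=\int\big(-5\gamma v\,\cS v+(5\gamma\cV+\tfrac52\Delta\gamma)v^2\big)\le\int\big(|\cS v|^2+(7\gamma^2+5\gamma\cV+3|\Delta\gamma|)v^2\big).$$
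By \eqref{c1} and \eqref{c2}, the left side of the first inequality is therefore at least $\E\iint\gamma(|\n v|^2+|\n\Phi|^2v^2)$. Since \eqref{c2} gives $|\n\Phi|^2\ge\gamma$, we also have
$$g^2+|\n c_1|^2v^2\le C\varkappa^2(|\n v|^2+|\n\Phi|^2v^2)+2e^{2\Phi}g_\chi^2.$$
The first term on the right is absorbed if $C_0$ is large.
\end{proof}

\section{Quantitative unique continuation for stochastic parabolic equations}\label{sec3}

This section has two results. The first is a doubling inequality, valid at the moving boundary without convexity.

\begin{theorem}\label{doub}
There are $\vartheta,R_1>0$ with the following property. Let $R\le R_1$ and $R^2<t_0\le T$. Let $u$ be a solution in $Q_R(t_0,x_0)$ with $[u]\le1$, where either this cylinder is interior or $x_0\in\pa G(t_0)$. Suppose that
$$\E\int_{B_{\vartheta R}(x_0)}u(t_0,x)^2dx\ge F_0>0.$$
Put $\mathcal M_\rho=\rho^{-(n+2)/2}\|u\|_{Q_\rho(t_0,x_0)}$. Then there are $N,C,c,r_1>0$, depending also on $R$ and $F_0$, such that for $0<\rho\le r\le r_1$,
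\begin{gather}
\E\int_{B_\rho(x_0)}u(t_0,x)^2dx\ge c\rho^N,\label{d1}\\
\mathcal M_\rho\ge c\rho^N,\qquad\sup_{Q_r(t_0,x_0)}[u]\le C(r/\rho)^N\mathcal M_\rho.\label{d2}
\end{gather}
\end{theorem}

The second result propagates smallness in an ellipsoid that may be very short in time. The rate is linear in the distance to the boundary of the ellipsoid.

\begin{theorem}\label{ell}
Let $R,\ell\in(0,1]$ and $\beta=1-|x-y|^2/R^2-(t-t_0)^2/\ell^2$. Suppose that $\mathcal E=\{\beta>0\}$ is interior, and that $u$ is a solution in $\mathcal E$ with $[u]\le2$. There are $C,c>0$, depending on $R$ but not on $\ell$, such that if $\lambda\ge C/\ell$ and $\|u\|^2_{\mathcal E\cap\{|x-y|<R/4\}}\le e^{-\lambda}$, then
$$\E\iint_{\mathcal E}e^{c\lambda\beta}u^2\le C\lambda.$$
\end{theorem}

We need some local estimates first.

\begin{lemma}\label{loc}
Let $u$ be a solution in $\cU$.

(a) If $\zeta$ is Lipschitz and compactly supported in the space variable in $\cU$, then
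$$\frac d{dt}\E\int\zeta^2u^2+\frac15\E\int\zeta^2|\n u|^2\le\E\int\big(2\zeta\zeta_t+\tfrac52|\n\zeta|^2+C\zeta^2\big)u^2.$$

(b) The function $q=[u]$ satisfies $q_t-\Delta q\le\varkappa|\n q|+2\varkappa^2q$ weakly in $\cU$.

(c) If $r\le1$ and $Q_{2r}(t_0,x_0)\subset\cU$, then $\sup_{Q_r(t_0,x_0)}[u]\le Cr^{-(n+2)/2}\|u\|_{Q_{2r}(t_0,x_0)}$.

(d) If $x_0\in\pa G(t_0)$, $r\le r_0$ and $Q_r(t_0,x_0)\subset\cU$, then $[u]\le Cr^{-1}\delta_+\sup_{Q_r(t_0,x_0)}[u]$ in $Q_{r/2}(t_0,x_0)$.
\end{lemma}

\begin{proof}
Part (a) follows from It\^o's formula and Young's inequality.

For (b), put $q_\eta=(q^2+\eta)^{1/2}$ and $Y^2=\E|\n u|^2-|\n q_\eta|^2\ge0$. Inside the domain $u\in L^2_\F(H^2_{\rm loc})$, and It\^o's formula gives
\begin{align*}
q_\eta(\pa_t-\Delta)q_\eta&=-Y^2+\E\big(u\,a_1\cdot\n u+(b_1+\tfrac12c_1^2)u^2\big)\\
&\le-Y^2+\varkappa q_\eta(Y+|\n q_\eta|)+\tfrac32\varkappa^2q_\eta^2\le\varkappa q_\eta|\n q_\eta|+2\varkappa^2q_\eta^2.
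\end{align*}
Divide by $q_\eta$ and let $\eta\to0$. A nonnegative subsolution with zero trace remains a subsolution when it is extended by zero. To see this, flatten the boundary, multiply the test function by $\min\{1,jq\}$, and let $j\to\infty$.

By (b), $q$ is a subsolution of a linear equation with bounded coefficients. So (c) is the local maximum principle \cite[Chapter VI]{Li}.

For (d), rescale so that $r=1$ and $q\le1$, and put $\sigma=x_n-\varphi$. Given $(t_1,x_1')$, compare $q$ with
$$C_1(1-e^{-\alpha\sigma})+\sigma_0^{-2}\big(|x'-x_1'|^2+t_1-t\big)$$
on $\{0<\sigma<\sigma_0,\ |x'-x_1'|<\sigma_0,\ t_1-\sigma_0^2<t<t_1\}$, where $\sigma_0$ is small and fixed. We have $|\n\sigma|\ge1$, and $\sigma_t,\n\sigma,\Delta\sigma$ are bounded. Hence this function is an upper barrier if first $\alpha$ and then $C_1$ are taken large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doub}]
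Take $x_0=0$. In the boundary case, let $e_n$ be the inner normal at $(t_0,0)$. Let $\Lambda$ be large, and put $s_1=R^2/\Lambda$. Let $0\le a\le s_1/4$, and use the variable $s=t_0+a-t\in(a,s_1]$. We regard $H$ and $J$ as functions of $s$, but primes still denote $d/dt$. We apply Lemma \ref{ident} with
$$\Phi=-\frac{|x|^2}{8s}+Kx_n\Big(1+\frac{|x|^2}s\Big),\qquad \chi=\chi_0\Big(\frac{|x|}{\Theta(s)}\Big),\qquad \Theta(s)=\frac R2\Big(\frac s{s_1}\Big)^{1/4}.$$
Here $\chi_0=1$ on $[0,1/2]$ and $\chi_0=0$ on $[1,\infty)$. Note that $s\le\Theta^2\le\Theta$.

\smallskip
{\bf Step 1.} We choose $K$ so that the boundary term in \eqref{id} is nonpositive. In the interior case we take $K=0$. In the boundary case, the chart gives $|x\cdot\nu|\le C(|x|^2+s)$ and $\nu_n\le-1/2$ on $\pa G(t)\cap B_R$, provided $R_1$ is small. If $KR_1\le1/72$, then
$$\pa_\nu\Phi=\frac{8Kx_n-1}{4s}\,x\cdot\nu+K\nu_n\Big(1+\frac{|x|^2}s\Big)\le\Big(C-\frac K2\Big)\Big(1+\frac{|x|^2}s\Big).$$
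Since $\mu$ is bounded, we can fix $K$, and then $R_1$, so that $2\pa_\nu\Phi-\mu\le0$. In $B_R$ we then have
\begin{equation}\label{phi}
-\frac{|x|^2}{7s}-1\le\Phi\le-\frac{|x|^2}{9s}+1.
\end{equation}

\smallskip
{\bf Step 2.} We derive differential inequalities for $H$ and for the frequency $\cN=sJ/H$. Direct computation gives $4\n^2\Phi=-s^{-1}I+O(|x|/s)$ and
$$\cV=-\frac{|x|^2}{16s^2}+O\Big(\frac{|x|^3}{s^2}+\frac{|x|}s+1\Big),\qquad \mathcal B=-\frac{|x|^2}{16s^3}+O\Big(\frac{|x|^3}{s^3}+\frac{|x|}{s^2}+\frac1s\Big).$$
Let $J_0=\E\int\big(|\n v|^2+|x|^2v^2/(16s^2)\big)$. The uncertainty inequality gives $J_0\ge nH/(4s)$. Since $|x|\le\Theta$ on the support of $v$, it follows that $|J-J_0|\le C\Theta J_0$. Decreasing $R_1$, we get $J\ge J_0/2$, and \eqref{id} yields
$$J'\le-2(\cS v,\cS v+g)+(1+C\Theta)J/s.$$
Moreover $(g,g)\le CJ+2P$, where $P=\E\int e^{2\Phi}g_\chi^2$. The Cauchy--Schwarz inequality for $\cS v+g/2$ and $v$ gives
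$$-2(\cS v,\cS v+g)H+2(\cS v,v)(\cS v+g,v)\le\tfrac12(g,g)H.$$
Also $H'=-2J+2(g,v)$ and $H\le CsJ$. Therefore, for large $\Lambda$ and wherever $H>0$,
\begin{equation}\label{freq}
\cN'\le C\frac\Theta s\cN+\frac PH,\qquad -\frac{3\cN}s-C\frac PH\le\frac{H'}H\le-\frac\cN s+C\frac PH.
\end{equation}
The constants here do not depend on $R$, $\Lambda$ or $\vartheta$.

On the support of $g_\chi$ we have $|x|\ge\Theta/2$. There, by \eqref{phi},
$$e^{2\Phi}\le C\exp\Big(-\frac\Lambda{72}\Big(\frac{s_1}s\Big)^{1/2}\Big)\le Ce^{-\Lambda/72}\Big(\frac s{s_1}\Big)^{\Lambda/144}.$$
Also $g_\chi^2\le Cs^{-2}(u^2+|\n u|^2)$, and Lemma \ref{loc}(a) bounds $\|\n u\|_{Q_{R/2}(t_0,0)}$. Hence, for large $\Lambda$,
\begin{equation}\label{err}
\int_a^{s_1}\frac P{H_0}\,ds\le1,\qquad\text{where }H_0(s)=e^{-\Lambda/100}(s/s_1)^{\Lambda/200}.
\end{equation}

\smallskip
{\bf Step 3.} We bound the frequency. Let $\vartheta\le1/30$. By Lemma \ref{loc}(a) and $[u]\le1$, if $\Lambda$ is large then
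$$\E\int_{B_{2\vartheta R}}u(t,x)^2dx\ge F_0/2\qquad\text{for }t_0-s_1\le t\le t_0.$$
For $s\in[s_1/2,s_1]$ we have $\chi=1$ on $B_{2\vartheta R}$. So \eqref{phi} gives $H_0\le e^{-4\vartheta^2\Lambda}\le H\le C$ on this interval, when $\Lambda$ is large. Integrating the last inequality of \eqref{freq}, we get $\int_{s_1/2}^{s_1}\cN\,ds/s\le5\vartheta^2\Lambda$. Thus $\cN(s_2)\le8\vartheta^2\Lambda$ for some $s_2\in[s_1/2,s_1]$.

Suppose that $H\ge H_0$ on $[s,s_2]$. Since $\int_0^{s_1}\Theta\,ds/s=2R$, Gronwall's inequality and \eqref{freq}--\eqref{err} give $\cN\le C_1\vartheta^2\Lambda$ on $[s,s_2]$. Here $C_1$ is independent of $\vartheta$ and $\Lambda$. Fix $\vartheta$ so that $C_1\vartheta^2\le1/600$. Then \eqref{freq} gives
\begin{equation}\label{Hd}
H(s')\le C(s'/s)^{\Lambda/200}H(s)\qquad\text{for }s\le s'\le s_2.
\end{equation}
Taking $s'=s_2$, we find $H(s)\ge2H_0(s)$ for large $\Lambda$. By continuity, the bounds $H\ge H_0$, $\cN\le\Lambda/600$ and \eqref{Hd} hold on all of $(a,s_2]$. We now fix $\Lambda$, and from here on the constants may depend on it.

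Since $\E\int|x|^2v^2\le32s\cN H\le\Lambda sH/2$, at least half of $H$ comes from $B_{\sqrt{\Lambda s}}$. Hence
\begin{equation}\label{conc}
H_0(s)\le H(s)\le C\,\E\int_{B_{\sqrt{\Lambda s}}}u(t_0+a-s,x)^2dx.
\end{equation}

\smallskip
{\bf Step 4.} We conclude. Taking $a=\rho^2/\Lambda$ and $s\downarrow a$ in \eqref{conc} gives \eqref{d1}.

Now let $a=0$. Integrate \eqref{conc} over $\rho^2/(2\Lambda)<s<\rho^2/\Lambda$ and use \eqref{Hd}. This gives $\rho^n\mathcal M_\rho^2\ge cH(\rho^2)\ge cH_0(\rho^2)$, which is the first part of \eqref{d2}.

For the second part, apply Lemma \ref{loc}(a) on $[t_0-30r^2,t_0+4r^2]\cap[0,T]$ with
$$\zeta=\chi_1(x)e^{\phi},\qquad \chi_1=\chi_0\Big(\frac{|x|}{\Theta(30r^2)}\Big),\qquad\phi=-\frac{|x|^2}{6(t_0+5r^2-t)}.$$
We have $2\phi_t+3|\n\phi|^2=0$. Hence
$$2\zeta\zeta_t+\tfrac52|\n\zeta|^2\le15|\n\chi_1|^2e^{2\phi}\le Ce^{-c/r}.$$
By \eqref{phi}, $\zeta\le C\chi e^\Phi$ at the initial time, and $\zeta\ge c$ on $Q_{2r}(t_0,0)$ for small $r$. Therefore
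$$r^{-2}\|u\|^2_{Q_{2r}(t_0,0)}\le CH(30r^2)+Ce^{-c/r}\le CH(30r^2)\le C(r/\rho)^{\Lambda/100}\rho^n\mathcal M_\rho^2,$$
where we used $H\ge H_0$ and \eqref{Hd}. Lemma \ref{loc}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ell}]
Put $\tau=e^{-96}\lambda/2$, $\Phi=\tau(e^{96\beta}-1)$ and $\gamma=192R^{-2}\tau e^{96\beta}$. On $\cU=\mathcal E\cap\{|x-y|>R/8\}$ we have $96|\n\beta|^2\ge6R^{-2}$, which gives \eqref{c1}. The left side of \eqref{c2} is at most $C(\tau^2/\ell+\tau/\ell^2)$, and the right side is at least $c\tau^3$. So Theorem \ref{carl} applies when $\lambda\ge C/\ell$.

Take a cutoff $\chi$ supported in $\{\beta\ge1/\tau,\ |x-y|\ge R/7\}$ and equal to $1$ on $\{\beta\ge2/\tau,\ |x-y|\ge R/6\}$. We can arrange that $|\chi_t|+|\Delta\chi|+|\n\chi|^2\le C\tau^2$. Where $\beta\le2/\tau$ we have $\Phi\le C$. Where $|x-y|\le R/6$ we use $e^{2\Phi}\le e^\lambda$ and the hypothesis. With Lemma \ref{loc}(a), this gives
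$$\E\iint e^{2\Phi}g_\chi^2\le C\tau^4,\qquad \E\iint_{\mathcal E\cap\{\chi\ne1\}}e^{2\Phi}u^2\le C.$$
Hence $\E\iint_{\mathcal E}e^{2\Phi}u^2\le C\tau$. Finally, $\Phi\ge96\tau\beta$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}\label{sec4}

Dividing by $\kappa_0$, we may assume that $[u_i]\le1$. Put $w=u_1-u_2$. Let $\delta_i$ be the signed distance function of $G_i$, and set
$$\bD(t)=\sup_{x\in\R^n}|\delta_1(t,x)-\delta_2(t,x)|.$$
This function is uniformly Lipschitz, $\bD(0)=0$, and $\bD$ dominates both Hausdorff distances in Theorem \ref{main}.

\begin{lemma}\label{geo}
We have $\delta_1=\delta_2$ at all points within distance $R_0/2$ of $\Gamma_0$. Moreover, there is $d_*>0$ such that if $\bD(t)\le d_*$, then:

(a) $|\n\delta_1-\n\delta_2|\le1/4$ where $|\delta_1|\le r_0/2$;

(b) $\{\min_i\delta_i(t,\cdot)\ge\sigma\}$ is connected for $0<\sigma\le r_0/4$;

(c) $\bD(t)$ is attained at a point of $\pa G_1(t)\cup\pa G_2(t)$.
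\end{lemma}

\begin{proof}
If $\dist(x,\Gamma_0)<R_0/2$, then $|\delta_i(t,x)|=\dist(x,\Gamma)$ by Condition \ref{con2}. The signs agree at $t=0$, and so for all $t$ by continuity.

Let $d_*\le r_0/4$. Interpolation gives $|\n\delta_1-\n\delta_2|\le C\bD^{1/2}$ where $|\delta_1|\le r_0/2$, and (a) follows. Thus both $\delta_i$ increase along the inner normal lines of $G_1(t)$. These lines lead to the connected set $\{\delta_1\ge r_0/2\}$, on which $\delta_2\ge r_0/4$. This proves (b).

For (c), let $d'=\mathbf d(\pa G_1(t),\pa G_2(t))$. It suffices to show that $|\delta_1-\delta_2|\le d'$. This is clear where the signs agree. If $\delta_1(x)>0>\delta_2(x)$, follow the inner normal line of $G_1(t)$ from $x$. It meets $\pa G_2(t)$ at a point $y$ with $\delta_1(y)\le d_*$, and $d'\ge\delta_1(y)=\delta_1(x)+|x-y|\ge\delta_1(x)-\delta_2(x)$.
\end{proof}

By (a), when $\bD(t_1)\le d_*$ the two domains have a common chart $\{x_n>\varphi_i(t,x')\}$ around each point of $\pa G_1(t_1)$. In this chart $|\varphi_2-\varphi_1|\le C\bD(t)$. We shall also use the following fact: if $g$ is bounded in $C^{m/2}$ and $|g|\le A$ on $[-\ell,0]$, then
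\begin{equation}\label{extr}
|g(t)|\le C(A+\ell^{m/2})(1+t/\ell)^{m/2}\qquad\text{for }t\ge0.
\end{equation}
Indeed, the Taylor polynomial of $g$ at $0$ of degree less than $m/2$ is bounded by $A+C\ell^{m/2}$ on $[-\ell,0]$.

The next three propositions are proved in the Appendix. In all of them, $\e$ is as in \eqref{obs}.

\begin{proposition}\label{low}
For each $\sigma>0$ there is $c_\sigma>0$ such that $\E\int_{B_\sigma(y)}u_i(t,x)^2dx\ge c_\sigma$ whenever $\sigma\le t\le T$ and $B_\sigma(y)\subset G_i(t)$.
\end{proposition}

\begin{proposition}\label{small}
For each $\sigma\in(0,r_0/4]$ there are $C,c>0$ with the following property. Suppose that $\bD(t_0)\le d_*$, $0<\ell\le\min\{c,t_0,T-t_0\}$, $\lambda\ge C/\ell$ and $\e\le e^{-C\lambda}$. Then $[w]\le e^{-\lambda}$ in $(t_0-c\ell,t_0+c\ell)\times\{\min_i\delta_i(t_0,\cdot)\ge\sigma\}$.
\end{proposition}

\begin{proposition}\label{rough}
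For each $d>0$ there is $\e_0>0$ such that $\e\le\e_0$ implies $\bD<d$ on $[0,T]$.
\end{proposition}

The main step is the following.

\begin{proposition}\label{key}
For each $t_*>0$ there are $\rho_0,K>0$ such that no $\rho\in(0,\rho_0]$ and $t_1\in[t_*,T-\rho]$ satisfy
$$\e\le e^{-K/\rho},\qquad \bD(t_1)=\rho^m,\qquad \bD\le(2\rho)^m\ \text{ on }[t_1-\rho,t_1].$$
\end{proposition}

\begin{proof}
Otherwise there is a sequence of such configurations, with the same a priori data, along which $\rho\to0$ and $\rho|\ln\e|\to\infty$. We suppress the index. The symbol $o(1)$ refers to this sequence, and all claims are made for its late terms. Constants may depend on $t_*$.

\smallskip
{\bf Step 1.} We rescale. By Lemma \ref{geo}(c) and symmetry, we may assume that $|\delta_2(t_1,\bar x)|=\rho^m$ for some $\bar x\in\pa G_1(t_1)$. Then $\bar x\notin\Gamma$, so $\dist(\bar x,\Gamma_0)\ge R_0$. Move the origin to $(t_1,\bar x)$, and let $e_n$ be the inner normal of $G_1$ there. In the common chart, $|(\varphi_2-\varphi_1)(0,0)|\ge\rho^m$. For $|t|\le\rho$ we have
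\begin{equation}\label{gr}
|\varphi_i|\le C(\rho^2+|x'|^2+|t|),\qquad|\varphi_2-\varphi_1|\le C(\rho^2+|t|)^{m/2}.
\end{equation}
For $t>0$, the second bound comes from \eqref{extr} with $\ell=\rho^2$. Put
$$\phi_i(t,x')=\rho^{-1}\varphi_i(\rho^2t,\rho x'),\qquad h=\phi_2-\phi_1,\qquad\eta=\rho^{m-1},\qquad S=\rho^{-1/5}.$$
For $p=(t,x)$, put $\jp=((1+|x|^2)^2+t^2)^{1/4}$. By \eqref{gr},
\begin{equation}\label{h1}
|\phi_i|=o(1)\quad\text{and}\quad|h|\le C\eta\jp^m\qquad\text{in }Q_{8S}.
\end{equation}
The function $h/\eta$ has bounded $C^m$ seminorm in $x'$ and bounded $C^{m/2}$ seminorm in $t$. Also $|h(0,0)|\ge\eta$. By interpolation in each variable, there is a fixed $\sigma\in(0,1/4)$ such that
\begin{equation}\label{h2}
|h|+|\n h|+|\n^2h|+|h_t|\le C\eta\ \text{ in }Q_1,\qquad|h|\ge\eta/2\ \text{ in }Q_{2\sigma}.
\end{equation}
Define $U_i(t,x)=u_i(\rho^2t,\rho x)/\mathcal M$ and $Z=(U_1-U_2)/\eta$, where $\mathcal M$ is chosen so that
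\begin{equation}\label{norm}
\|U_1\|_{Q_\sigma}^2+\|U_2\|_{Q_\sigma}^2=1.
\end{equation}
Then $U_i$ solves an equation of the form \eqref{eq} in $\{x_n>\phi_i\}$, with a rescaled Brownian motion and with $\rho\varkappa$ in place of $\varkappa$.

Apply Theorem \ref{doub} to $u_i$ at the boundary point $\varphi_i(0,0)e_n$, with smaller radius $\sigma\rho/2$. Proposition \ref{low} supplies $F_0$. Together with Lemma \ref{loc}(d), this gives a fixed $N$ such that
\begin{equation}\label{U}
\mathcal M\ge c\rho^N,\qquad[U_i]\le C\jp^N\min\{1,(x_n-\phi_i)_+\}\quad\text{in }Q_{4S}.
\end{equation}

\smallskip
{\bf Step 2.} Put $A=n+2m+2N+2$. We show that for any fixed $\theta\in(0,1)$ and $\tau\ge1$,
\begin{equation}\label{dec}
\E\iint_{Q_{3S}\cap\{x_n>\theta/8\}}e^{2\tau x_n}Z^2\le\rho^{-A}.
\end{equation}
Return to the unscaled variables. Consider the ellipsoid $\mathcal E$ of Theorem \ref{ell} centered at time $0$, with $y=(R+C_2\rho^2)e_n$ and $\ell\le\rho$. Its points satisfy
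$$x_n>C_2\rho^2+\frac{|x'|^2}{2R}+\frac{Rt^2}{2\ell^2}.$$
Fix $R$ small and then $C_2$ large. By \eqref{gr} and Young's inequality, $\mathcal E$ is interior for both domains.

Let $\lambda=C_3\tau/\rho$, where $C_3$ is large and fixed. Since $\rho|\ln\e|\to\infty$, Proposition \ref{small} gives the hypothesis of Theorem \ref{ell} for $w$, with $\ell=c\rho$. Hence $\E\iint_{\mathcal E}e^{c\lambda\beta}w^2\le C\lambda$. For $(t,x)\in Q_{3S}$ with $x_n>\theta/8$,
$$\beta(\rho^2t,\rho x)=2\rho x_n/R+O(\rho^{6/5})\ge\rho x_n/R.$$
So $c\lambda\beta\ge2\tau x_n$ there, if $C_3$ is large. Changing variables and using $\mathcal M\ge c\rho^N$, we obtain \eqref{dec}.

\smallskip
{\bf Step 3.} Put $\omega=\jp^{-3A}$ and
$$X=\|\omega Z\|^2_{Q_S\cap\{x_n<\theta\}},\qquad Y=\|\omega Z\|^2_{Q_S\cap\{x_n>\theta\}}.$$
We show that for large fixed $\tau$,
\begin{equation}\label{YX}
Y\le C_\theta e^{-\tau\theta}X+o(1),
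\end{equation}
where $C_\theta$ does not depend on $\tau$. First, $[Z]\le C\eta^{-1}\jp^N$ by \eqref{U}, so
\begin{equation}\label{far}
\|\omega Z\|^2_{Q_{4S}\setminus Q_S}\le C\eta^{-2}S^{2N-6A+n+2}=o(1).
\end{equation}
For $x_n>0$ we have $|\pa_t^j\n^k\ln\omega|\le C(1+x_n)^{-2j-k}$ whenever $1\le j+k\le4$. Choose $\gamma_0\ge1$ so that $|\n^2\ln\omega|\le\gamma:=\gamma_0(1+x_n)^{-2}$, and set
$$\Phi=\tau x_n+\ln\omega-6\gamma_0\ln(1+x_n).$$
Then $\n\Phi=\tau e_n+O(1)$ and $\n^2\Phi\ge6\gamma\,e_n\otimes e_n-\gamma I$. The left side of \eqref{c2} is at most $C\tau\gamma$. Thus \eqref{c1} and \eqref{c2} hold for large $\tau$. Also $\gamma\ge cS^{-2}\ge C_0(\rho\varkappa)^2$ in $Q_{3S}$.

Apply Theorem \ref{carl} to $Z$ with $\chi=\chi_1(x_n)\chi_2(t/S^2,x/S)$. Here $\chi_1=0$ for $x_n\le\theta/4$ and $\chi_1=1$ for $x_n\ge\theta/2$, while $\chi_2\in C_c^\infty(Q_2)$ equals $1$ on $Q_1$. For large $\tau$, the function $(1+x_n)^{-6\gamma_0-1}e^{\tau x_n}$ is increasing. So the left side of the Carleman estimate is at least $ce^{2\tau\theta}Y$.

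On the right side there are two regions, and in each we bound $\n Z$ by Lemma \ref{loc}(a). In the strip $\theta/4\le x_n\le\theta/2$ we have $e^{2\Phi}\le e^{\tau\theta}\omega^2$. By \eqref{far}, this region contributes at most $C_\theta e^{\tau\theta}(X+o(1))$. Outside $Q_S$ we have $e^{2\Phi}\le S^{-6A}e^{2\tau x_n}$. By \eqref{dec}, this region contributes at most $C_{\theta,\tau}S^{-6A}\rho^{-A}=o(1)$. This proves \eqref{YX}.

\smallskip
{\bf Step 4.} We show that
\begin{equation}\label{Z0}
\|Z\|_{Q_1}\to0.
\end{equation}
Where $x_n\le\max_i\phi_i+\eta$, the bounds \eqref{h1} and \eqref{U} give
$$[Z]\le C\eta^{-1}(|h|+\eta)\jp^N\le C_4\jp^{N+m}=:\bar q.$$
So $z=([Z]-\bar q)_+$ vanishes in that region. In the remaining region $Z$ is a solution. By Lemma \ref{loc}(b),
$$z_t-\Delta z\le|\n z|+z+C\bar q\qquad\text{weakly in }Q_{3S}.$$
Let $\zeta=\omega\,\chi_3(x_n/\theta)\chi_2(t/S^2,x/S)$, where $\chi_3=1$ on $(-\infty,1]$ and $\chi_3=0$ on $[2,\infty)$. Note that $\omega\bar q\in L^2(\R^{1+n})$. Testing with $z\zeta^2$ and using $z\le[Z]$ and \eqref{far}, we get
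\begin{align*}
\iint|\n(z\zeta)|^2&\le C\iint\big(|\n\zeta|^2+|\zeta\zeta_t|+\zeta^2\big)z^2+C\iint\zeta^2\bar q^2\\
&\le C(X+Y+1)+C\theta^{-2}Y+o(1).
\end{align*}
The function $z\zeta$ is supported in $|x_n|\le2\theta$. Poincar\'e's inequality in $x_n$ therefore gives
$$X\le2\iint z^2\zeta^2+2\iint_{|x_n|<\theta}\omega^2\bar q^2\le C\theta^2X+CY+C\theta+o(1),$$
with $C$ independent of $\theta$. For small $\theta$ we conclude that $X\le CY+C\theta+o(1)$. Now take $\tau$ large in \eqref{YX}. This yields $X+Y\le C\theta+o(1)$. Since $X+Y$ does not depend on $\theta$, \eqref{Z0} follows.

\smallskip
{\bf Step 5.} Let $\mathcal P=\pa_t+\Delta$. We show that for every $\chi\in C_c^\infty(Q_{2\sigma})$,
\begin{equation}\label{cal}
\iint U_1\,\mathcal P\chi\to0\quad\text{in }L^2(\Omega).
\end{equation}
Put $\xi_i=\chi\,(x_n-\phi_i)/h$. Then $\xi_i$ vanishes on $\{x_n=\phi_i\}$, and $\xi_1-\xi_2=\chi$. By \eqref{h2}, the derivatives $\pa_t\xi_i$ and $\n^2\xi_i$ are bounded by $C_\chi/\eta$. So $\xi_i$ is an admissible test function for $U_i$, and
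$$-\iint U_i\,\mathcal P\xi_i=\mathcal L(U_i,\xi_i).$$
Here the bilinear form $\mathcal L$ collects the lower order terms and the stochastic integral. By It\^o's isometry,
$$\big(\E\,\mathcal L(U,\xi)^2\big)^{1/2}\le C\rho\,\big(\|\xi U\|_{Q_{2\sigma}}+\|\xi\n U\|_{Q_{2\sigma}}\big).$$
Subtracting the identities for $i=1$ and $i=2$, we obtain
$$-\iint U_1\,\mathcal P\chi=\iint Z\,\eta\,\mathcal P\xi_2+\mathcal L(U_1,\chi)+\mathcal L(Z,\eta\xi_2).$$
The first term on the right tends to $0$ by \eqref{Z0}. The second tends to $0$ because $\|\n U_i\|_{Q_1}\le C$, by \eqref{U} and Lemma \ref{loc}(a).

For the third term, let $\zeta_0=(x_n-\max_i\phi_i)_+$. On the support of $Z$ we have $|\eta\xi_2|\le C_\chi(\zeta_0+\eta)$. Lemma \ref{loc}(a), with $\zeta$ equal to $\zeta_0$ times a cutoff, gives $\|\zeta_0\n Z\|_{Q_{1/2}}\le C\|Z\|_{Q_1}$. Also $\|\eta\n Z\|_{Q_1}\le C$. So the third term is $O(\rho)$, and \eqref{cal} is proved.

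\smallskip
{\bf Step 6.} We reach a contradiction. Let $k$ be a product mollifier of radius $\varsigma<\sigma$ in $x$ and $\varsigma^2$ in $t$. We claim that $(U_1*k)(p)\to0$ in $L^2(\Omega)$ for each $p\in Q_\sigma$.

If not, there are random variables $\Xi$ with $\E\,\Xi^2=1$ such that the uniformly bounded functions $\E(\Xi U_1)$ have a weak-$*$ limit point $U$ on $Q_{2\sigma}$ with $(U*k)(p)\ne0$. By \eqref{cal}, $U$ solves the heat equation in $Q_{2\sigma}$, so it is analytic in $x$. By \eqref{h1}, it vanishes for $x_n<0$. Hence $U=0$, and the claim follows. By dominated convergence, $\|U_1*k\|_{Q_\sigma}\to0$.

Now let $\varsigma<\theta/2$, and work in $Q_\sigma\cap\{x_n>\theta\}$. Mollifying in $x$ changes $U_1$ by at most $C\varsigma$ in norm, since $\|\n U_1\|_{Q_1}\le C$. By the equation, the mollified process has a drift of norm at most $C/\varsigma$ and a diffusion term of norm at most $C$. So a time shift of size at most $\varsigma^2$ changes it by at most $C\varsigma$. Thus $\|U_1-U_1*k\|_{Q_\sigma\cap\{x_n>\theta\}}\le C\varsigma$.

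Finally, $\|U_1\|^2_{Q_\sigma\cap\{x_n<\theta\}}\le C\theta$ by \eqref{U}. Since $\theta$ is arbitrary, $\|U_1\|_{Q_\sigma}\to0$. The same holds for $U_2=U_1-\eta Z$. This contradicts \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $t_*\le T/2$. Since $\bD$ is bounded, we may also assume that $L=|\ln\e|$ is large. Take $\rho_0\le t_*/4$ and $K$ from Proposition \ref{key}, applied with $t_*/2$. Put
$$\varrho(t)=\frac KL+\frac{\rho_0}{2t_*}(t_*-t)_+.$$
For large $L$ we have $\varrho\le\rho_0$. By Proposition \ref{rough}, we also have $\bD<\min\{d_*,(\rho_0/4)^m\}$ on $[0,T]$. In particular, $\bD<\varrho^m$ on $[0,t_*/2]$.

Suppose that $\bD=\varrho^m$ for the first time at some $t_1\le T-K/L$, and let $\rho=\varrho(t_1)$. Then $t_*/2\le t_1\le T-\rho$ and $\e\le e^{-K/\rho}$. On $[t_1-\rho,t_1]$ we have $\bD\le\varrho^m\le(2\rho)^m$. This contradicts Proposition \ref{key}. Hence $\bD\le(K/L)^m$ on $[t_*,T-K/L]$, which proves \eqref{s1}.

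Let $T-K/L\le t\le T$. Take a common chart around a boundary point at which $\bD(t)$ is attained. In this chart, $|\varphi_2-\varphi_1|\le CL^{-m}$ for times in $[T-2K/L,T-K/L]$. By \eqref{extr} with $\ell=K/L$, we get $\bD(t)\le CL^{-m/2}$. This proves \eqref{s2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $G_1(t)=B_1$, defined by a smooth function $\psi_1$ that equals $1-|x|^2$ in $B_2$. Let
$$\Gamma=\pa B_1\cap\{x_n\le0\},\qquad\Gamma_0=\pa B_1\cap\{x_n\le-1/2\},\qquad O_0=B_{1/4}.$$
Fix a smooth function $f_0\ge0$ on $\pa B_1$, not identically zero and supported in $\Gamma_0$. We take $u_i=e^{c_1W(t)-c_1^2t/2}U_i$, where $U_i$ solves the heat equation in $G_i$ with data $f_0$ on $\Gamma$, zero on $I_i$, and $u_0$ at $t=0$. Then $u_i$ solves \eqref{eq}, and $[u_i]=e^{c_1^2t/2}|U_i|$.

Let $\chi\ge0$ be a fixed cutoff that equals $1$ near $\pa B_1\cap\{x_n\ge1/2\}$ and is supported in a small neighborhood of this set. Put $\cK(t,y)=t^{-1/2}e^{-y^2/4t}$ for $t>0$ and $\cK=0$ for $t\le0$. Below, $\lambda$ is a large parameter.

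\smallskip
{\bf Step 1.} We give a construction for (i) and (ii). Let $u_0=U_1$ be the harmonic extension of $f_0$. By reflection and Hopf's lemma, $U_1$ extends harmonically across $\pa B_1\cap\{x_n\ge0\}$, and near this set $U_1=k\psi_1$ with $k$ smooth and positive.

Suppose that $z(t,x_n)$ solves the heat equation for $t\le T$ and $x_n<1+2/\lambda$, and satisfies
$$|z|\le C,\qquad z=0\ \text{ for }t\le0,\qquad|z|\le\varpi\ \text{ for }x_n\le3/4.$$
Interior estimates give $|\pa_t^j\pa_n^lz|\le C_{j,l}\lambda^{2j+l}$ for $x_n\le1+1/\lambda$. With $\chi_0=1$ on $(-\infty,1/2]$ and $\chi_0=0$ on $[1,\infty)$, define $G_2$ by
$$\psi_2=\psi_1+\alpha\lambda^{-m}\chi(x)\,\chi_0(\lambda(x_n-1))\,z/k.$$
Then $\|\psi_2-\psi_1\|_{C^{m/2,m}}\le C\alpha$. For a small fixed $\alpha$, the domains $G_2(t)$ are convex and satisfy Condition \ref{con1} uniformly in $\lambda$. Also $G_2(0)=B_1$, and $\pa G_2(t)$ lies within distance $C\lambda^{-m}$ of $\pa B_1$.

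The caloric function $U_1+\alpha\lambda^{-m}z$ equals $k\psi_2=0$ on $\pa G_2(t)\cap\{x_n\ge3/4\}$. On the rest of the parabolic boundary it differs from the data of $U_2$ by at most $C\varpi$. By the maximum principle,
$$|U_2-U_1-\alpha\lambda^{-m}z|\le C\varpi\quad\text{in }G_2((0,T)).$$
So $|U_2-U_1|\le C\varpi$ on $O_0$, and Assumption \ref{ass} holds uniformly when $\varpi$ is small. At any time when $z(t,1)\ge c$, we have $\psi_2(t,e_n)\ge c\lambda^{-m}$, and hence $\mathbf d(G_1(t),G_2(t))\ge c\lambda^{-m}$.

\smallskip
{\bf Step 2.} We prove (i). Let $\lambda$ be an integer, and let $M_\lambda=\max_t|\pa_t^\lambda\cK(t,1)|$ be attained at $t_\lambda>0$. Taylor's formula at $t=0$, evaluated at $t=1/\lambda$, gives $M_\lambda\ge\lambda!\,\lambda^\lambda e^{-\lambda/4}$. Cauchy's estimate gives $|\pa_t^\lambda\cK(t,1)|\le\lambda!\,(2/t_0)^{\lambda+1/2}$ for $t\ge t_0$. So $t_\lambda<t_0$ for large $\lambda$. Take
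$$z=\pm M_\lambda^{-1}(\pa_t^\lambda\cK)(t-t_0+t_\lambda,\,2-x_n),$$
with the sign chosen so that $z(t_0,1)=1$. By the homogeneity of $\cK$, we have $|z|\le(2-x_n)^{-2\lambda-1}$. Thus Step 1 applies with $\varpi=(5/4)^{-2\lambda}$. Choose $\lambda=\lceil C|\ln\e|\rceil$.

\smallskip
{\bf Step 3.} We prove (ii). Take $z=\cK\big(1+\lambda^2(t-T),\,3+\lambda(1-x_n)\big)$. Then Step 1 applies with $\varpi=Ce^{-c\lambda^2}$, and $z(t,1)\ge c$ for $T-\lambda^{-2}/2\le t\le T$. Choose $\lambda^2=C|\ln\e|$.

\smallskip
{\bf Step 4.} We prove (iii). Let $u_0\ge0$ be a smooth extension of $f_0$ that vanishes for $x_n\ge-1/4$. Put $\psi_2=\psi_1+\alpha\lambda^{-m}\chi(x)\chi_1(\lambda^2t)$, where $0\le\chi_1\in C_c^\infty(0,1)$ and $\chi_1(1/2)=1$. Then $G_2(t)\supset B_1$, and the domains differ only where $t<\lambda^{-2}$ and $x_n>1/4$.

In that region $U_2\le Ce^{-c\lambda^2}$, by comparison with $C\int_{-\infty}^0\cK(t,x_n-y)\,dy$. The maximum principle gives $0\le U_2-U_1\le Ce^{-c\lambda^2}$ in $(0,T)\times B_1$. Assumption \ref{ass} holds uniformly because $0\le U_1\le U_2\le C$. At $t=\lambda^{-2}/2$ the distance between the domains is at least $c\lambda^{-m}$. Choose $\lambda^2=C|\ln\e|$.
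\end{proof}

\section{Appendix}

We use the following fact twice. Any two points of a connected subset of $O$ can be joined by a chain of at most $Cr^{-n}$ points of that set, with consecutive distances at most $r\le1$.

\begin{proof}[Proof of Proposition \ref{low}]
Choose $\sigma'<\min\{\sigma,r_0\}$ so small that $\{0<\delta_i(t,\cdot)<\sigma'\}$ has measure at most $F(\sigma)/2$. Let $V=\{\delta_i(t,\cdot)\ge\sigma'\}$. Since $[u_i]\le1$, we have $\E\int_Vu_i(t,x)^2dx\ge F(\sigma)/2$.

Choose $R\le\min\{R_1,\sigma'\}$, with $R^2<\sigma$, so small that $Q_R(t,z)$ is interior for every $z\in V$. By a covering argument, $\E\int_{B_{\vartheta R}(z)}u_i(t,x)^2dx\ge c$ for some $z\in V$. Then \eqref{d1} gives a lower bound on $B_{\vartheta R/2}(z)$, and hence on $B_{\vartheta R}(z')$ whenever $|z'-z|\le\vartheta R/2$. The set $V$ is connected and contains $y$, so we reach $y$ in a bounded number of steps.
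\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Let $V=\{\min_i\delta_i(t_0,\cdot)\ge\sigma\}$ and $R=\sigma/2$. For $y\in V$ and small $\ell$, the cylinder $(t_0-\ell,t_0+\ell)\times B_R(y)$ is interior for both domains. Let $\ell'\le\ell$ and $\lambda'\ge C/\ell'$. Theorem \ref{ell} shows that
$$\|w\|^2_{(t_0-\ell',t_0+\ell')\times B_{R/4}(y)}\le e^{-\lambda'}\quad\Longrightarrow\quad\|w\|^2_{(t_0-\ell'/2,t_0+\ell'/2)\times B_{R/2}(y)}\le e^{-c\lambda'},$$
because $\beta\ge1/2$ on the second cylinder.

By \eqref{obs}, the left-hand bound holds with $\lambda'=|\ln\e|$ at the center of a ball of radius $R_0$ in $O_0$. By Lemma \ref{geo}(b), every $y\in V$ is reached from this center in a bounded number of steps of length at most $R/4$. Lemma \ref{loc}(c), with radius $c\sqrt\ell$, then gives the pointwise bound. It costs a factor $C\ell^{-(n+2)/4}$, which is absorbed because $\lambda\ge C/\ell$.
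\end{proof}

\begin{proof}[Proof of Proposition \ref{rough}]
We may assume that $d\le d_*$. Suppose that $\bD=d$ for the first time at $t_1$. Let $C_1$ be a Lipschitz constant for $\bD$, and put $t_2=t_1-d/(2C_1)$ and $t_3=t_1-d/(4C_1)$. Then $t_2\ge d/(2C_1)$ and $\bD(t_2)\ge d/2$.

Take the boundary point given by Lemma \ref{geo}(c) at time $t_2$, and move from it along the normal by a distance $\bD(t_2)/2$. After exchanging the indices if necessary, we find a point $y$ with $\delta_1(t_2,y)\ge d/4$ and $\delta_2(t_2,y)\le-d/4$. By Proposition \ref{low},
\begin{equation}\label{lb}
\E\int_{B_{d/8}(y)}u_1(t_2,x)^2dx\ge c(d)>0.
\end{equation}

Let $s$ be small, and put $\mathcal R=\{(t,x):0<t<t_3,\ \delta_1>3s,\ \delta_2<s\}$. This set contains $\{t_2\}\times B_{d/8}(y)$. At its points $\delta_1-\delta_2>2s$. Hence $t>2s/C_1$ there, and $\dist(x,\Gamma_0)\ge R_0/2$ by Lemma \ref{geo}.

At points of $\mathcal R$ with $\delta_1<4s$, Lemma \ref{loc}(d) with $r=c\sqrt s$ gives $[u_1]\le C\sqrt s$. At points of $\mathcal R$ with $\delta_2>s/2$, the same lemma gives $[u_2]\le C\sqrt s$. At these points Proposition \ref{small} gives $[w]\le\sqrt s$, provided $\e$ is small in terms of $s$. So $[u_1]\le C_2\sqrt s$ near the lateral boundary of $\mathcal R$, with $C_2$ independent of $s$.

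By Lemma \ref{loc}(b), the function $z=\big(e^{-2\varkappa^2t}[u_1]-C_2\sqrt s\big)_+\mathbf 1_{\mathcal R}$ satisfies $z_t-\Delta z\le\varkappa|\n z|$ in $(0,t_3)\times\R^n$. It has bounded support and vanishes for small $t$, so $z=0$. Thus $[u_1]\le C\sqrt s$ in $\mathcal R$. For small $s$ this contradicts \eqref{lb}.
\end{proof}

\end{document}
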